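\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\begin{document}

\title{On sharp effective irrationality measures of cubic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be the real root of largest absolute value of an irreducible polynomial $X^3-tX^2-a$. Badziahin found an explicit lower bound on $\|qx\|$ that improves on Liouville's for $|t|>86.58a^{4/3}$ and large $q$. The effective $abc$ theorem has since settled the exponent of $q$, and we study the optimal dependence on the coefficients. For all $t\ne0$ and $a,q\ge1$ we prove the effective bound $\|qx\|\ge c(\epsilon)a^{-1/\epsilon}t^{-2}q^{-1-\epsilon}$, where the exponents of both $t$ and $q$ are optimal. For $|t|\ge33a^{4/3}$ we give, without using $abc$, an explicit bound with the best possible constant. From the recently proved inequality of Vojta we derive that $\|qx\|\ge\frac12\max\{|t|,a\}^{-2}q^{-1-\epsilon}$ for all $q$, provided that $(t,a)$ avoids a thin set. We show that the exponent $2$ is optimal and that the thin set cannot be removed.
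\end{abstract}

{\footnotesize{\em Keywords}: cubic irrationals, continued fractions, effective irrationality measure, $abc$ inequality

Math Subject Classification 2020: 11J68, 11J70, 11J82, 11J97}

\section{Introduction}

An effective irrationality measure of a real number $x$ is an inequality
\begin{equation}\label{measure}
\|qx\|\ge\tau q^{-\lambda}\qquad\mbox{for all integers }q\ge q_0,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer and $\tau>0$, $q_0$ are computable. The infimum of $\lambda+1$ over such inequalities is denoted by $\lambda_{eff}(x)$. For a cubic irrational, Liouville's theorem provides $\lambda=2$, while Dirichlet's theorem rules out $\lambda<1$. Roth's theorem gives every $\lambda>1$, but its proof does not allow one to compute $\tau$.

We consider the roots of $X^3-tX^2-a$. When $a$ is a square, Bombieri, van der Poorten and Vaaler~\cite{bpv} obtained a bound on $\lambda_{eff}(x)$ which is below $3$ if $|t|>a^{1+\delta}$ and $|t|$ is large in terms of $\delta$. Wakabayashi~\cite{wak} treated the same numbers for $|t|\gg a^{4/3}$ by the hypergeometric method; see Chudnovsky~\cite{chu} and Voutier~\cite{vou} for general forms of that method. Badziahin~\cite{bad23} used his continued fraction~\cite{bad22} to prove~\eqref{measure}, up to a logarithmic factor, with explicit $\tau$, $q_0$ and $\lambda<2$ whenever $|t|>86.58a^{4/3}$. He also showed that $\lambda_{eff}(x)<3$ for $|t|>19.71a^{4/3}$. For $a=1$ and large $t$, a theorem of Amoroso, Masser and Zannier~\cite{amz} gives $\lambda=1+\epsilon$ and $\tau=t^{-C(\epsilon)}$ with an unspecified $C(\epsilon)$.

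In 2026, preprints of OpenAI established an effective $abc$ inequality~\cite{oai1} and Vojta's conjecture with truncated counting functions~\cite{oai2}. By a known implication~\cite[Section 12.2]{bg}, the first of these gives $\lambda_{eff}(x)=2$ for every real algebraic irrational. We do not claim this equality as new. What remains to be found in~\eqref{measure} is the true size of $\tau$ in terms of $t$ and $a$.

For general cubics of height $H$ this question was studied by Badziahin~\cite{bad26}, who found examples with $q\asymp H^3$ and $q\|qx\|\ll H^{-4}$. In our family, a direct application of $abc$ gives $\tau\gg H^{-4-\epsilon}$, and $\tau\gg|t|^{-3-\epsilon}$ for fixed $a$ (Proposition~\ref{prop1}). In this paper we replace both exponents by the optimal value $2$. For fixed $a$ this is done for all $t$. When both coefficients vary it is done outside a thin set, and we disprove the corresponding statement without an exceptional set. We also prove an explicit version of~\eqref{measure} with $q_0=1$ and the largest possible $\tau$, in a wider range than the explicit bound of~\cite{bad23}.

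\section{Preliminaries and main results}

Let $f(X)=X^3-tX^2-a$ with integers $t\ne0$ and $a\ge1$. The condition on the sign of $a$ is harmless, as one can substitute $-X$ for $X$. We call $(t,a)$ \emph{admissible} if $f$ is irreducible over $\QQ$. Throughout, $x$ is the real root of $f$ of largest absolute value,
$$
H:=\max\{|t|,a\},\qquad z:=a/t^3,
$$
and $g$ is the largest integer such that $g\mid t$ and $g^3\mid a$.

A set $\EE\subset\ZZ^2$ is \emph{thin} if there is $W\in\QQ[T,S,Y]$ which has no root $Y\in\QQ(T,S)$, while $W(t,a,Y)=0$ has a rational solution for each $(t,a)\in\EE$. Finite sets and finite unions of thin sets are thin. A thin set contains $O(X^{3/2}\log X)$ pairs with $|t|,|a|\le X$; see~\cite[Chapters 9 and 13]{serre}.

Our first result holds for all pairs.

\begin{theorem}\label{th1}
For $0<\epsilon\le1/6$ there is an effectively computable $c(\epsilon)>0$ such that for all admissible $(t,a)$ and all $q\ge1$,
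$$
\|qx\|\ge c(\epsilon)\,a^{-1/\epsilon}\,t^{-2}\,q^{-1-\epsilon}.
$$
\end{theorem}

When $|t|$ is large compared to $a$, the constant can be found exactly.

\begin{theorem}\label{th2}
Let $|t|\ge33a^{4/3}$ and
$$
\theta:=\frac{\log(27a)}{\log\big(|t|^{3/2}/(7a)\big)}.
$$
Then $\theta<1$, $\|x\|=a/x^2$ and
$$
\|qx\|\ge\|x\|\,q^{-1-\theta}\qquad\mbox{for all }q\ge1.
$$
Moreover, $|qx-p|>\frac12q^{-1-\theta}$ unless $p/(tq)$ is a convergent of the continued fraction~\eqref{cf}.
\end{theorem}

The next theorem gives the optimal dependence on the height.

\begin{theorem}\label{th3}
For every $\epsilon>0$ there is a thin set $\EE_\epsilon$ such that for all admissible $(t,a)\notin\EE_\epsilon$ and all $q\ge1$,
\begin{equation}\label{main1}
\|qx\|\ge\frac1{2H^2}\,q^{-1-\epsilon}.
\end{equation}
If in addition $a\le t^2$, then
\begin{equation}\label{main2}
\|qx\|\ge\min\Big\{\frac a{g^2x^2},\frac1{|t|a}\Big\}\,q^{-1-\epsilon}.
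\end{equation}
\end{theorem}

One might expect that $\EE_\epsilon$ can be taken finite. That is false.

\begin{theorem}\label{th4}
There are infinitely many admissible pairs with $t\asymp a$ for which some integer $q\asymp H^2$ satisfies $\|qx\|\ll H^{-3}q^{-1}$. In particular, $\EE_\epsilon$ is infinite for every $\epsilon<1/2$.
\end{theorem}

Theorems~\ref{th2} and~\ref{th4} are independent of the preprints~\cite{oai1,oai2}. Theorem~\ref{th1} relies on the first of the two statements below, and Theorem~\ref{th3} on both. We quote them without proof.

\begin{quoted}[\cite{oai1}]\label{thA}
For every $\delta>0$ there is an effectively computable $K$ such that all coprime positive integers with $A+B=C$ satisfy $C\le K\rad(ABC)^{1+\delta}$.
\end{quoted}

For a reduced fraction $u=u_1/u_2$ put $\hgt(u)=\max\{|u_1|,|u_2|\}$. For reduced fractions $u,v\notin\{0,1\}$ put $N(u,v)=\rad\big(u_1u_2(u_1-u_2)v_1v_2(v_1-v_2)\big)$.

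\begin{quoted}[\cite{oai2}]\label{thB}
For every $\delta>0$ there are $K>0$ and a non-zero polynomial $G_0$ in two variables over $\ZZ$ such that all $u,v\in\QQ\setminus\{0,1\}$ with $G_0(u,v)\ne0$ satisfy
$$
\hgt(u)\hgt(v)\le K\,N(u,v)^{1+\delta}.
$$
\end{quoted}

This is Vojta's inequality~\cite{vojta} for rational points of $\mathbb P^1\times\mathbb P^1$ and the divisor made of the six lines $u,v\in\{0,1,\infty\}$. Our proof computes $\EE_\epsilon$ from the constants and the polynomial in these two statements.

We finish the section with some elementary estimates. For integers $p$ and $q\ge1$ we always write
\begin{equation}\label{rF}
r:=p-tq,\qquad F:=q^3f(p/q)=p^2r-aq^3.
\end{equation}

\begin{lemma}\label{lem1}
Let $(t,a)$ be admissible and $|qx-p|\le1/2$. Then $|t|/3\le|x|\le H+1$, $|x|q/5\le|p|\le2|x|q$ and
\begin{equation}\label{liouv}
1\le|F|\le24x^2q^2|qx-p|.
\end{equation}
If $r\ne0$, then $q\ge x^2/(2a)$.
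\end{lemma}

\begin{proof}
The upper bound on $|x|$ is Cauchy's. If $t>0$, then $f(t)<0$ and there is a root above $t$. If $t<0$, we use $f(-t/3)=f(2t/3)$: according to the sign of this value, there is a root above $-t/3$ or below $2t/3$. Thus $|x|\ge|t|/3$. Hence $a=x^2(x-t)\le4|x|^3$ and $|x|>5/8$, which gives the bounds on $p$. Between $x$ and $p/q$ we have $|f'|\le24x^2$, and~\eqref{liouv} follows. Finally, $|r|\le\frac12+q|x-t|=\frac12+qa/x^2$.
\end{proof}

\section{Analysis of the results}

We first compare Theorem~\ref{th2} with~\cite[Theorem 1]{bad23}. For $\gcd(t,3a)=1$, the latter has $q_0\asymp|t|^5a^{-4}$ and, up to logarithms, $\tau\asymp|t|^{-12-\lambda}$. In Theorem~\ref{th2} we have $q_0=1$ and $\tau=\|x\|\asymp at^{-2}$. This $\tau$ cannot be increased, since equality holds at $q=1$. The threshold $86.58$ is lowered to $33$. The exponent $\theta$ is of the classical hypergeometric kind. One can lower it by cancelling common factors in the convergents, as in~\cite{bad23,chu,vou}, but we have aimed at the exact constant instead.

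The exponent $1+\epsilon$ cannot be replaced by a number below $1$, by Dirichlet's theorem. For fixed $a$ and large $t>0$, the only real root of $f$ lies in $(t,t+1)$. So the pair is admissible and $\|x\|<a/t^2$, which shows that the exponent of $t$ in Theorem~\ref{th1} is optimal. The factor $t^{-2}$ also occurs for large $q$: for fixed $a$ and fixed even $n$, the denominators from Section~\ref{sec5} satisfy $|q_n|\asymp|t|^{3n/2}$ and $|q_n|\,\|q_nx\|\asymp t^{-2}$.

Given any thin set, two applications of Hilbert's irreducibility theorem produce $a\ge1$ and infinitely many $t>0$ with $(t,a)$ outside it. Hence the exponent of $H$ in~\eqref{main1} is optimal, whichever thin set is removed. If $g=1$, $a\le\frac12|t|^{1/2}$ and $|t|$ is large, then~\eqref{main2} reads $\|qx\|\ge\|x\|q^{-1-\epsilon}$, and again the constant is exact.

Next, we show that the thin set is necessary. As in Danilov's examples for Hall's problem~\cite{dan}, we evaluate a polynomial identity at the solutions of a Pell equation.

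\begin{proof}[Proof of Theorem~\ref{th4}]
Consider the forms
$$
N=t^2+3tb-3b^2,\qquad q=-11t^2+24tb-12b^2,
$$
$$
p=-3t^3+42t^2b-54tb^2+18b^3.
$$
Expanding the brackets gives
$$
p-tq=2(4t-3b)N,\qquad(4t-3b)p^2-bq^3=4(9t-7b)N^3.
$$
Indeed, at $t=1$ both sides of the second identity equal
$$
36+296b+396b^2-1476b^3-1188b^4+4428b^5-3240b^6+756b^7.
$$
The substitution $(t,b)\mapsto(t+3b,t+4b)$ preserves $N$. It generates infinitely many solutions $(4,5),(19,24),(91,115),\ldots$ of $N=1$. For each of them put $a=2b$. Then $t<x<t+1$, so the pair is admissible, and
$$
r=8t-6b,\qquad F=8(9t-7b).
$$
Along this sequence $b/t\to(3+\sqrt{21})/6=1.263\ldots$ and $q/t^2\to2\sqrt{21}-9>0$. Thus $H\asymp t$, and for large $t$ we have $q\asymp t^2$ and $p/q>t$. Since $f'\ge t^2$ on $[t,\infty)$,
$$
\|qx\|\le\frac{|F|}{t^2q^2}\ll t^{-5}\asymp H^{-3}q^{-1}\asymp H^{-2}q^{-3/2}.\qedhere
$$
\end{proof}

Two questions remain open. Consider the least $w$ such that $\|qx\|\gg_\epsilon H^{-w-\epsilon}q^{-1-\epsilon}$ for every $\epsilon>0$ and \emph{all} admissible pairs. Theorem~\ref{th4} and Proposition~\ref{prop1} give $3\le w\le4$, and we do not know its value. Also, Theorem~\ref{th4} shows that the exponent $1/\epsilon$ of $a$ in Theorem~\ref{th1} cannot be replaced by a number below $1-2\epsilon$. We do not know whether it can be replaced by an absolute constant.

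\section{The continued fraction and denominators of its convergents}

In this section $z$ is a variable. Let $y=1+z-2z^2+7z^3-\cdots$ be the power series with $y^3-y^2=z$. Then $1/y$ is the generating function of ternary trees evaluated at $-z$, and
$$
y=\frac{{}_2F_1(\frac23,\frac13;\frac12;-\frac{27}4z)}{{}_2F_1(\frac23,\frac43;\frac32;-\frac{27}4z)}.
$$
As observed by Gessel and Xin~\cite{gx}, Gauss's continued fraction applies to this ratio. It gives
\begin{equation}\label{cf}
y=1+\cfrac{c_1z}{1+\cfrac{c_2z}{1+\cdots}}\,,\qquad c_n=\frac{3\big(9n^2+3(-1)^nn-2\big)}{4(4n^2-1)}.
\end{equation}
Up to normalisation, this is the continued fraction used in~\cite{bad22,bad23}. Notice that $c_1=1$ and $1\le c_n\le2$ for all $n$.

The convergents $P_n/Q_n$ are given by $P_{-1}=P_0=Q_0=1$, $Q_{-1}=0$ and
$$
P_n=P_{n-1}+c_nzP_{n-2},\qquad Q_n=Q_{n-1}+c_nzQ_{n-2}.
$$
Let $y_n$ be the tails, so that $y_0=y$ and $y_n=1+c_{n+1}z/y_{n+1}$. Write $\pi_n=c_1\cdots c_n$. By induction, $P_n(0)=Q_n(0)=1$, $\deg P_n=\lceil n/2\rceil$, $\deg Q_n=\lfloor n/2\rfloor$ and
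\begin{equation}\label{rem}
P_nQ_{n-1}-P_{n-1}Q_n=(-1)^{n-1}\pi_nz^n,\qquad Q_ny-P_n=\frac{(-1)^n\pi_{n+1}z^{n+1}}{y_1\cdots y_{n+1}}.
\end{equation}
In particular, $P_n$ and $Q_n$ are coprime.

\begin{lemma}\label{lem2}
If $\deg P\le\lceil n/2\rceil$, $\deg Q\le\lfloor n/2\rfloor$ and $Qy-P=O(z^{n+1})$, then $(P,Q)$ is a constant multiple of $(P_n,Q_n)$.
\end{lemma}

\begin{proof}
The polynomial $PQ_n-QP_n$ has degree at most $n$ and is $O(z^{n+1})$, so it vanishes. It remains to use the coprimality and the degrees of $P_n$ and $Q_n$.
\end{proof}

\begin{lemma}\label{lem3}
Let $B_n=\binom{2n+2}{n+1}$. Then $B_nP_n$ and $B_nQ_n$ belong to $\ZZ[z]$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We express the convergents through the classical Pad\'e approximants of the binomial function (compare~\cite{chu,vou}). Put $m=n+1$. Let $\nu=1/3$ for even $n$ and $\nu=-2/3$ for odd $n$. Define
$$
A=A(\xi,\eta)=\sum_{j=0}^m\binom{m+\nu}j\binom{2m-j}m(\xi-\eta)^j\eta^{m-j},\qquad\bar A=A(\eta,\xi).
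$$
As $w\to1$, we have
\begin{equation}\label{pade}
A(w,1)-w^\nu A(1,w)=O\big((w-1)^{2m+1}\big).
\end{equation}
Indeed, up to sign, the left hand side is the sum of the residues at $T=0$ and $T=1$ of $(1+(w-1)T)^{m+\nu}T^{-m-1}(T-1)^{-m-1}$. When the numerator is expanded in powers of $(w-1)T$, the terms of degree at most $2m$ contribute nothing to that sum.

Now define
$$
(P,Q)=\begin{cases}
\Big(\dfrac{A+\bar A}{\xi+\eta},\ \dfrac{3(\xi\bar A-\eta A)}{\xi^2-\eta^2}\Big)&\mbox{if $n$ is even},\\[2.5ex]
\Big(\dfrac{\xi A+\eta\bar A}{\xi+\eta},\ \dfrac{3(\bar A-A)}{\xi^2-\eta^2}\Big)&\mbox{if $n$ is odd}.
\end{cases}
$$
The numerator of $P$ is symmetric of odd degree, and that of $Q$ is antisymmetric of even degree. So $P$ and $Q$ are symmetric forms over $\ZZ[1/3]$ of degrees $2\lceil n/2\rceil$ and $2\lfloor n/2\rfloor$. They are therefore forms in $(\xi-\eta)^2$ and $\xi\eta$ over $\ZZ[1/3]$. Substitute
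$$
\xi=\omega^3,\qquad\eta=\omega^{-3},\qquad27z=(\xi-\eta)^2,
$$
with $\omega$ close to $1$. Then $P,Q\in\ZZ[1/3][z]$ have degrees at most $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$.

From the equation $y^2(y-1)=z$ one checks that
$$
3y=\omega^2+1+\omega^{-2}=\frac{\xi-\eta}{\omega-\omega^{-1}}.
$$
Hence $Qy-P$ is a linear form in $A,\bar A$ whose coefficients have at most simple poles at $\omega=1$. For both parities of $n$, this linear form vanishes when $A$ is replaced by $\omega^{6\nu}\bar A$. By~\eqref{pade}, $Qy-P=O((\omega-1)^{2m})=O(z^{n+1})$. Since $P=A(1,1)=B_n$ at $z=0$, Lemma~\ref{lem2} gives $(P,Q)=(B_nP_n,B_nQ_n)$.

It remains to consider the prime $3$. The $3$-adic valuation of $\binom{m+\nu}j$ equals $-j-v_3(j!)\ge-3j/2$. In the variables $s=\xi+\eta$ and $\zeta=3^{-3/2}(\xi-\eta)$, the forms $\xi,\eta,A,\bar A$ therefore have coefficients in $\ZZ_3[\sqrt3]$. So do $P$ and $\sqrt3\,Q$, which are forms in $s^2=4+27z$ and $\zeta^2=z$. Thus the coefficients of $P,Q\in\QQ[z]$ have valuation at least $-1/2$. Being rational, they are $3$-adic integers.
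\end{proof}

\section{Distance between $x$ and the convergents}\label{sec5}

Let $|z|\le3\cdot10^{-5}$. The maps $w\mapsto1+c_nz/w$ send the disc $|w-1|\le10^{-4}$ into itself and contract it uniformly. So~\eqref{cf} and its tails converge uniformly, and all $y_n$ and $Q_{n+1}/Q_n$ with $n\ge0$ lie in this disc. By Rouch\'e's theorem, the other two roots of $Y^3-Y^2-z$ have modulus below $1/2$. Hence $x=ty(z)$ whenever $z=a/t^3$ is in this range.

Put $m_n=\lceil3n/2\rceil$ and
$$
p_n=B_nt^{m_n+1}P_n(z),\qquad q_n=B_nt^{m_n}Q_n(z).
$$
These are integers by Lemma~\ref{lem3}. We write
$$
e_n=|q_nx-p_n|,\qquad d_n=|p_nq_{n-1}-p_{n-1}q_n|,\qquad L=|t|^{3/2}/(7a).
$$

\begin{lemma}\label{lem4}
If $|z|\le3\cdot10^{-5}$, then for all $n\ge1$,
\begin{equation}\label{est1}
0<d_n\le\tfrac49(27a)^n,\qquad e_{n-1}<\tfrac12L^{-n},
\end{equation}
\begin{equation}\label{est2}
|q_n|e_{n-1}\le1.01d_n,\qquad|q_n|e_n\ge2at^{-2}d_n.
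\end{equation}
\end{lemma}

\begin{proof}
Let $s_n=B_{n-1}\pi_n$. Since $m_n+m_{n-1}+1=3n$, the identities~\eqref{rem} give
$$
d_n=B_ns_na^n,\qquad e_{n-1}=\frac{s_na^n}{|t|^{m_n}|y_1\cdots y_n|}.
$$
We have $s_1=2$ and, for $n\ge2$,
$$
\frac{s_n}{s_{n-1}}=\frac{2(2n-1)c_n}n\le\frac{3(9n^2+3n-2)}{2n(2n+1)}\le\frac{27}4.
$$
So $s_n\le\frac8{27}(\frac{27}4)^n$. Together with $B_n\le6\cdot4^{n-1}$ and $|y_i|\ge0.9999$, this proves~\eqref{est1}.

Let $\Delta_n=|x-p_n/q_n|$. By~\eqref{rem},
$$
0.99|z|\le\frac{\Delta_n}{\Delta_{n-1}}=\frac{c_{n+1}|zQ_{n-1}|}{|y_{n+1}Q_n|}\le10^{-4}.
$$
Thus the ratio of $\Delta_{n-1}$ to $|p_n/q_n-p_{n-1}/q_{n-1}|=d_n/|q_nq_{n-1}|$ lies between $0.99$ and $1.01$. This gives the first part of~\eqref{est2}. It also gives
$$
|q_n|e_n=q_n^2\Delta_n\ge0.98\,|z|\,d_n\,|q_n/q_{n-1}|.
$$
As $B_n\ge3B_{n-1}$ and $m_n>m_{n-1}$, we have $|q_n/q_{n-1}|\ge2.9|t|$, and the second part follows.
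\end{proof}

We also need a lower bound for the approximations which come from an arbitrary fixed rational function.

\begin{lemma}\label{lem5}
For every $\rho\in\QQ(Z)$ there is $z_0>0$ such that, if $|z|\le z_0$ and $p/q=t\rho(z)$, then
$$
q|qx-p|\gg_\rho\min\Big\{\frac a{g^2t^2},\frac1{|t|}\Big\}.
$$
\end{lemma}

\begin{proof}
Write $\rho=P/Q$ with coprime $P,Q\in\ZZ[Z]$ and let $d=\max\{\deg P,\deg Q\}$. Put $n=2d$ if $\deg Q=d$, and $n=2d-1$ otherwise. We claim that $Q(Qy-P)$ vanishes at $0$ to order at most $n+1$. If $Q(0)\ne0$, this follows from Lemma~\ref{lem2} and~\eqref{rem}. If $Q(0)=0$, then $P(0)\ne0$ and the order is at most $\deg Q$.

Let $z=a_0/b_0$ in lowest terms. The integers $P^*=b_0^dP(z)$ and $Q^*=b_0^dQ(z)$ satisfy $\gcd(P^*,Q^*)\ll1$, because for $d\ge1$ this gcd divides a non-zero resultant. Therefore $q\gg|Q^*|/\gamma$, where $\gamma=\gcd(t,Q^*)$. For small $|z|$ we get
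$$
q|qx-p|\gg\gamma^{-2}|t|\,b_0^{2d}\,\big|Q(z)\big(Q(z)y(z)-P(z)\big)\big|\gg\gamma^{-2}|t|\,|z|^{n+1-2d}.
$$
If $\deg Q<d$, the right hand side is at least $1/|t|$.

If $\deg Q=d$, it equals $a/(\gamma t)^2$. By the definition of $g$, every prime $\ell\mid t/g$ has $v_\ell(a/g^3)\le2$, whence $v_\ell(b_0)\ge3v_\ell(t/g)-2\ge v_\ell(t/g)$. So $t/g$ divides $b_0$. On the other hand, $Q^*\equiv\kappa a_0^d\pmod{b_0}$, where $\kappa$ is the leading coefficient of $Q$. Hence $\gamma\le|\kappa|g$, which finishes the proof.
\end{proof}

\section{Distance between $x$ and arbitrary rationals}

Our first bound is the standard application of $abc$ to the covariants of a cubic form; compare~\cite{bad26}. We include the proof because we need the dependence on $t$ and $a$. Put $M=\max\{|t|^3,a\}$.

\begin{proposition}\label{prop1}
For every $\delta>0$, all admissible $(t,a)$ and all $q\ge1$,
$$
q\|qx\|\gg_\delta(aM)^{-1}(qH)^{-\delta},
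$$
with an effective implied constant.
\end{proposition}

\begin{proof}
Let $p$ be the integer nearest to $qx$. Denote the roots of $f$ by $x_1=x,x_2,x_3$ and put $w_i=(p/q-x_i)^{-1}$. We have $|x_i|\le2M^{1/3}$, and the discriminant $D=-a(4t^3+27a)$ satisfies $1\le|D|\le31aM$.

Suppose that $|w_j|>|w_1|/5$ for $j=2$ or $3$. Then $|x-x_j|\le6\|qx\|$. Since $1\le|D|^{1/2}\le16M^{2/3}|x-x_j|$, we get $\|qx\|\gg M^{-2/3}$, which is enough. So we assume that $|w_2|,|w_3|\le|w_1|/5$.

The Hessian of the form $F$ is
$$
U=t^2p^2+9apq-3taq^2=\frac{F^2}{q^4}\Big(\sum_iw_i^2-\sum_{i<j}w_iw_j\Big).
$$
The bracket has modulus at least $\frac{12}{25}w_1^2$. Therefore
\begin{equation}\label{hess}
\frac{|F|}{2q\|qx\|}\le|U|^{1/2}\ll qH^2.
\end{equation}
Cayley's identity states that $4U^3=V^2+27DF^2$, where the integer $V$ is the value of the cubic covariant. We claim that for $0<\delta_1<1/6$,
\begin{equation}\label{hall}
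|DF|\gg_{\delta_1}|U|^{1/2-3\delta_1}.
\end{equation}
This is clear if $V=0$. Otherwise divide the three terms of the identity by their gcd $h$, and let $R$ be the radical of the product of the quotients. If $\ell$ is a prime with $v_\ell(h)=k>0$, then
$$
v_\ell(2U)+v_\ell(V)+v_\ell(27DF)\ge\tfrac k3+\tfrac k2+\tfrac k2>k.
$$
Hence $hR$ divides $54UVDF$. For $J=\max\{4|U|^3,V^2\}$, Theorem~\ref{thA} now gives
$$
J\ll(hR)^{1+\delta_1}\ll\big(J^{5/6}|DF|\big)^{1+\delta_1}.
$$
So $|DF|\gg J^{1/6-\delta_1}$, and~\eqref{hall} follows. Combining it with~\eqref{hess}, we obtain
$$
(q\|qx\|)^{-1}\ll|D|\,|U|^{3\delta_1}\ll aM(qH)^{12\delta_1}.\qedhere
$$
\end{proof}

The factor $M$ comes from the divisor $4t^3+27a$ of the discriminant. To avoid it, we regard the two equations~\eqref{rF} as two $abc$ triples which share the factors $p$, $q$ and $r$. Theorem~\ref{thB} counts these factors only once.

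\begin{proposition}\label{prop2}
For every $\delta>0$ there is a non-zero $G\in\ZZ[Z,Y]$ with the following property. Let $(t,a)$ be admissible, $\gcd(p,q)=1$, $|qx-p|\le1/2$ and $r\ne0$. If $G(z,p/(tq))\ne0$, then
$$
q|qx-p|\gg_\delta(|t|a)^{-1}(qH)^{-\delta}.
$$
\end{proposition}

\begin{proof}
Put
$$
u=\frac p{tq},\qquad v=\frac{aq^3}{p^2r}=\frac z{u^2(u-1)}.
$$
Since $prF\ne0$, neither number is $0$ or $1$. Take $G_0$ from Theorem~\ref{thB} with $\delta/6$ in place of $\delta$, and let
$$
G(Z,Y)=\big(Y^2(Y-1)\big)^{\deg G_0}\,G_0\Big(Y,\frac Z{Y^2(Y-1)}\Big).
$$
This is a non-zero polynomial, and $G(z,u)\ne0$ implies $G_0(u,v)\ne0$.

Let $h_1=\gcd(p,t)$ and $h_2=\gcd(a,p^2r)$. As $q$ is coprime to $pr$, these are exactly the factors that cancel in $u$ and $v$. Therefore
$$
\hgt(u)\hgt(v)\ge\frac{|p^3r|}{h_1h_2}.
$$
Up to sign, the reduced numerators of $1-u$ and $1-v$ are $r/h_1$ and $F/h_2$. Every prime divisor of $p$ divides $p/h_1$ or $t$. Hence, by Lemma~\ref{lem1},
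$$
N(u,v)\le\frac{|p\,r\,t\,q\,a\,F|}{h_1h_2}\ll(qH)^6.
$$
Theorem~\ref{thB} now gives $p^2\ll|t|aq|F|(qH)^\delta$. It remains to substitute $|p|\ge|x|q/5$ and the upper bound~\eqref{liouv}.
\end{proof}

\section{Estimating the irrationality measure}

\begin{proof}[Proof of Theorem~\ref{th2}]
We have $|z|\le33^{-3}$, so Lemma~\ref{lem4} applies. Since $33^3>189^2$, we have $L>27a$, that is, $\theta<1$. Also, $x-t=a/x^2\le1.01a/t^2<1/2$, so $\|x\|=a/x^2$.

Given $p$ and $q\ge1$, let $n\ge0$ be the least index with $qe_n\le1/2$. If $n\ge1$, then $q>(2e_{n-1})^{-1}>L^n$. As $L^\theta=27a$, it follows from~\eqref{est1} that
\begin{equation}\label{dn}
d_n<\tfrac49q^\theta.
\end{equation}

Suppose that $p/q\ne p_n/q_n$. Then
$$
1\le|pq_n-qp_n|\le|q_n|\,|qx-p|+\tfrac12.
$$
For $n=0$ we have $p_0=2t$ and $q_0=2$, so the middle term is even and $|qx-p|\ge3/4$. For $n\ge1$, the estimates~\eqref{est2} and~\eqref{dn} give
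$$
q|qx-p|>\frac1{4|q_n|e_{n-1}}\ge\frac1{4.04d_n}>\tfrac12q^{-\theta}.
$$
This proves the last assertion of the theorem.

Now suppose that $p/q=p_n/q_n$. For $n=0$ we get $|qx-p|=q\|x\|$. For $n\ge1$ the integer $|pq_{n-1}-qp_{n-1}|=qd_n/|q_n|$ is positive, so $q\ge|q_n|/d_n$. Then
$$
q|qx-p|=\frac{q^2e_n}{|q_n|}\ge\frac{|q_n|e_n}{d_n^2}\ge\frac{2a}{t^2d_n}>\frac{4a}{t^2}\,q^{-\theta}.
$$
In all cases $|qx-p|\ge\|x\|q^{-1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $|t|^{3/2}\ge7a(27a)^{1/\epsilon}$, then Theorem~\ref{th2} applies with $\theta\le\epsilon$ and gives $\|qx\|\ge\frac12at^{-2}q^{-1-\epsilon}$.

Otherwise $H\ll_\epsilon a^\beta$, where $\beta=\frac23(1+1/\epsilon)$. We apply Proposition~\ref{prop1} with $\delta=\epsilon/4$. Since $M\le t^2H$, it yields
$$
\|qx\|\gg_\epsilon a^{-1-\beta(1+\delta)}\,t^{-2}\,q^{-1-\epsilon}.
$$
For $\epsilon\le1/6$ we have $1+\beta(1+\delta)=\frac2{3\epsilon}+\frac{11+\epsilon}6\le\frac1\epsilon$. All implied constants are effective.
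\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The implied constants below depend only on $\epsilon$. Let $\delta=\epsilon/6$ and take $G$ from Proposition~\ref{prop2}. Its irreducible factors of degree one in $Y$ define finitely many functions $\rho_1,\ldots,\rho_k\in\QQ(Z)$. Choose $z_0\in(0,3\cdot10^{-5}]$ such that Lemma~\ref{lem5} holds for all of them.

Let $G^*$ be the product of the remaining factors of $G$. It has no root $Y$ in $\QQ(Z)$. For $Z=S/T^3$, the field $\QQ(T,S)=\QQ(Z)(T)$ is purely transcendental over $\QQ(Z)$, so $G^*$ has no root there either. Hence the set $\EE$ of pairs $(t,a)$ for which $G^*(a/t^3,Y)=0$ has a rational solution is thin. We will show that~\eqref{main1} and~\eqref{main2} fail for only finitely many admissible pairs outside $\EE$. Adding them to $\EE$ then gives $\EE_\epsilon$.

Suppose that $(t,a)\notin\EE$, that $H$ is large and that one of the two inequalities fails. Denote its coefficient of $q^{-1-\epsilon}$ by $\Phi$. After cancelling a common factor, we find coprime $p$ and $q\ge1$ with $|qx-p|\le1/2$ and
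\begin{equation}\label{contra}
q|qx-p|<\Phi q^{-\epsilon}.
\end{equation}
If $r=0$, then $q=1$ and $|qx-p|=a/x^2\ge\Phi$, which is impossible. So $r\ne0$ and Lemma~\ref{lem1} gives $q\ge x^2/(2a)$. On the other hand, \eqref{liouv} and~\eqref{contra} give $q\ge(24x^2\Phi)^{-1}$. Multiplying the two bounds, we get for either choice of $\Phi$
\begin{equation}\label{qlarge}
q^2\ge\frac1{48a\Phi}\ge\frac{H^{1/2}}{48}.
\end{equation}

We now show that $q|qx-p|\gg\Phi(qH)^{-\delta}$.

{\bf Case $|z|>z_0$.} This does not occur for~\eqref{main2}, where $|z|\le1/|t|\le H^{-1/2}$. For~\eqref{main1} we have $aM\ll a^2\le H^2$, and the claim follows from Proposition~\ref{prop1}.

{\bf Case $|z|\le z_0$ and $G(z,p/(tq))\ne0$.} The claim follows from Proposition~\ref{prop2}, because $\Phi\le(|t|a)^{-1}$.

{\bf Case $|z|\le z_0$ and $G(z,p/(tq))=0$.} Since $(t,a)\notin\EE$, we have $p/q=t\rho_i(z)$ for some $i$. The claim follows from Lemma~\ref{lem5}, because $g^2\le a$ and $|x|\asymp|t|$.

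By~\eqref{qlarge} we have $H\ll q^4$, so $q|qx-p|\gg\Phi q^{-5\delta}$. Comparing this with~\eqref{contra}, we obtain $q^\delta\ll1$. Then~\eqref{qlarge} gives $H\ll1$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amz} F. Amoroso, D. Masser, U. Zannier, \emph{Pencils of norm form equations and a conjecture of Thomas, II}, arXiv:2609.09995.

\bibitem{bad22} D. Badziahin, \emph{Continued fractions of cubic Laurent series}, arXiv:2211.08663.

\bibitem{bad23} D. Badziahin, \emph{On effective irrationality exponents of cubic irrationals}, arXiv:2301.02391.

\bibitem{bad26} D. Badziahin, \emph{Distance between cubics and rationals}, Results Math. 81 (2026), Paper No. 58.

\bibitem{bg} E. Bombieri, W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{bpv} E. Bombieri, A. J. van der Poorten, J. D. Vaaler, \emph{Effective measures of irrationality for cubic extensions of number fields}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 211--248.

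\bibitem{chu} G. V. Chudnovsky, \emph{On the method of Thue--Siegel}, Ann. of Math. 117 (1983), 325--382.

\bibitem{dan} L. V. Danilov, \emph{The Diophantine equation $x^3-y^2=k$ and Hall's conjecture}, Math. Notes 32 (1982), 617--618.

\bibitem{gx} I. M. Gessel, G. Xin, \emph{The generating function of ternary trees and continued fractions}, Electron. J. Combin. 13 (2006), R53.

\bibitem{oai1} OpenAI, preprint on the effective $abc$ inequality, 2026, Theorem A. Restated as Theorem 3.1 in \emph{Ten existential witnesses for the integers in the rationals}, arXiv:2612.50279.

\bibitem{oai2} OpenAI, preprint on Vojta's height inequality with truncated counting functions, 2026, Theorem A. Restated in \emph{Arithmetic Tensor Geometry and the Cost of Sharing Information}, arXiv:2612.21913; see also Theorem 3.2 in arXiv:2612.50279.

\bibitem{serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

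\bibitem{vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Int. Math. Res. Not. 1998, no. 21, 1103--1116.

\bibitem{vou} P. Voutier, \emph{Thue's Fundamentaltheorem, I: the general case}, Acta Arith. 143 (2010), 101--144.

\bibitem{wak} I. Wakabayashi, \emph{Cubic Thue inequalities with negative discriminant}, J. Number Theory 97 (2002), 222--251.

\end{thebibliography}

\end{document}
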